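\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1:}\ }

\title{A short proof of the classification of unitary dual functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

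\begin{abstract}
We give a short proof of Penneys' theorem that unitary dual functors and pseudounitary
pivotal structures on a unitary multitensor category are both classified by homomorphisms
from the universal grading groupoid to $\bbR_{>0}$.
The main step is a sum of squares identity, obtained directly from the balancing condition.
It shows at once that balanced duals define a dagger functor, that the tensorator is
unitary, and that balanced duals are unique up to unitary isomorphism.
The proof uses no trace property, polar decomposition, or diagonalization.
\end{abstract}

\section{Introduction}

Choosing a dual $(c^\vee,\ev_c,\coev_c)$ for each object $c$ of a rigid monoidal category
$\cC$ produces a \emph{dual functor} $\vee$, with a tensorator
$\nu_{a,b}:b^\vee\otimes a^\vee\to(a\otimes b)^\vee$.
Between two dual functors there is exactly one monoidal natural isomorphism which respects
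evaluations and coevaluations.
When $\cC$ is a unitary multitensor category, $\vee$ is called \emph{unitary} if $\nu$ is
unitary and $f^{\dag\vee}=f^{\vee\dag}$ for all morphisms $f$.
The isomorphism between two unitary dual functors can fail to be unitary, so there is
something to classify.

The basic example comes from the standard, or \emph{balanced}, duals of \cite{LR97,Yam04},
which were extended to non-simple units in \cite{Zit07,BDH14}.
Penneys found all the others.

\begin{thmalpha}[{\cite{Pen20}}]
\label{thm:Main}
For a unitary multitensor category $\cC$ with universal grading groupoid $\cU$, the
following sets are in canonical bijection.\footnote{As in the definitions of
\cite[\S2.1, \S3.2]{Pen20}, the isomorphisms in (1) and (2) are those which respect
evaluations and coevaluations. They are unique when they exist, by \eqref{eq:Comparison}
below.}
\begin{enumerate}[(1)]
\item Monoidal natural isomorphism classes of pseudounitary pivotal structures.
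\item Unitary monoidal natural isomorphism classes of unitary dual functors.
\item $\Hom(\cU\to\bbR_{>0})$.
\end{enumerate}
The map $(2)\to(1)$ equips $\vee$ with
\begin{equation}
\label{eq:Phi}
\varphi_c:=(\coev_c^\dag\otimes\id_{c^{\vee\vee}})\circ(\id_c\otimes\coev_{c^\vee}).
\end{equation}
The map $(1)\to(3)$ is given on simple objects $s$ by $\pi(\gr(s))=\dim_L(s)/\dim_R(s)$.
The map $(3)\to(2)$ chooses a $\pi$-balanced dual for every object.
\end{thmalpha}

A dual of $c$ gives two functionals $L_c,R_c$ on $\cC(c\to c)$, which close an endomorphism
into a loop on the left and on the right.
The dual is $\pi$-balanced if they agree up to the weight $\pi$.
Such duals are easy to write down. The work lies in showing that they are compatible with
$\dag$ and unique up to unitaries.

The proof in \cite[\S3.4]{Pen20}, following \cite{Yam04}, treats these two points
separately.
For the first, one computes with matrix units that $L$ and $R$ are traces, and then applies
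a criterion which turns traciality into compatibility with $\dag$
\cite[Lem.~2.3]{LR97}, \cite[Lem.~3.7]{Yam04}.
For the second, one compares bases in each isotypic component.
The shortest account we know, the sketch for $\pi=1$ in \cite[Rem.~2.1]{GYZ23}, also works
with matrix units, and proves uniqueness by diagonalizing the morphism which compares two
duals.

In this article, one identity replaces all of these arguments.
Give $a$ and $b$ arbitrary $\pi$-balanced duals, let $f\in\cC(a\to b)$, and define the
defect $\delta\in\cC(a\to b)$ by $\delta^\vee=f^\vee-f^{\dag\vee\dag}$.
Sliding morphisms around the two loops and subtracting gives
\[
L_a(\delta^\dag\circ\delta)+L_b(\delta\circ\delta^\dag)=0,
\]
so $\delta=0$ (Lemma \ref{lem:Key}).
Since nothing is assumed about how the duals were built, we may take $f$ to be the identity
of an object carrying two different duals.
This gives uniqueness, and hence unitarity of $\nu$.
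To finish, we check that $(2)\to(1)\to(3)$ are injections with surjective composite.
This also avoids two other inputs of \cite[\S2.2, \S3.3]{Pen20}: nondegeneracy of general
pivotal traces, and sphericality of the trivially graded components.

The new ingredient is the proof of Lemma \ref{lem:Key}.
Its sliding move is the one in \cite[Lem.~2.3]{LR97}, where it is applied to a single loop
under a traciality hypothesis.
The subtraction was suggested by the familiar Hilbert--Schmidt norm proof of the
Fuglede--Putnam theorem for matrices.
The remaining ingredients are known, and we include their proofs.
The notion of $\pi$-balanced dual is from \cite{Pen20}, where it is credited to Henriques.
Pivotality of \eqref{eq:Phi} is \cite[Lem.~7.5]{Sel11}.
The constructions in Lemma \ref{lem:Balanced} are those of \cite{LR97,Yam04,Pen20}.
For twisting a pivotal structure by an automorphism of the identity functor, see
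\cite[Ex.~4.7.16]{EGNO15}, \cite[\S3.3]{Pen20}, and \cite[\S3]{GMPPS18}.

\section{Pivotal structures}

This section fixes notation and restates the definitions in a convenient form.
We denote hom spaces by $\cC(a\to b)$, write composition as juxtaposition from now on, and
omit associators and unitors.

\subsection{Dual functors}

The facts in this subsection are formal consequences of the zig-zag axioms; see
\cite[\S2.10]{EGNO15} or \cite[Ch.~1]{TV17}.
A dual of $c$ consists of $\ev_c:c^\vee\otimes c\to1$ and $\coev_c:1\to c\otimes c^\vee$
satisfying those axioms.
A morphism attached to one leg of $\ev_c$ or $\coev_c$ can be recovered from the composite.
We refer to this as \emph{cancellation}.

Given duals of $a$ and $b$, the \emph{transpose} $f\mapsto f^\vee$ is a bijection
$\cC(a\to b)\to\cC(b^\vee\to a^\vee)$, characterized by either of
\begin{equation}
\label{eq:Transpose}
\ev_b(\id\otimes f)=\ev_a(f^\vee\otimes\id),
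\qquad\qquad
(f\otimes\id)\coev_a=(\id\otimes f^\vee)\coev_b.
\end{equation}
We allow $a$ and $b$ to be the same object $c$ with two different duals.
The transpose of $\id_c$ is then the \emph{comparison isomorphism}
$\zeta_c=(\ev^2_c\otimes\id)(\id\otimes\coev^1_c):c^{\vee_2}\to c^{\vee_1}$, characterized
by either of
\begin{equation}
\label{eq:Comparison}
\ev^2_c=\ev^1_c(\zeta_c\otimes\id),
\qquad\qquad
\coev^1_c=(\id\otimes\zeta_c)\coev^2_c.
\end{equation}
Its inverse is the transpose of $\id_c$ with the two duals interchanged.

The \emph{product dual} of $a\otimes b$ is
\[
\big(b^\vee\otimes a^\vee,\ \ev_b(\id\otimes\ev_a\otimes\id),\
(\id\otimes\coev_b\otimes\id)\coev_a\big).
\]
The tensorator $\nu_{a,b}$ of a dual functor is the comparison isomorphism from the product
dual to the chosen dual of $a\otimes b$.
For two dual functors, $\zeta:\vee_2\Rightarrow\vee_1$ is a monoidal natural isomorphism.
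It induces a monoidal natural isomorphism
$\theta:\vee_2\circ\vee_2\Rightarrow\vee_1\circ\vee_1$, where $\theta_c$ is the transpose
of $\zeta_c^{-1}$.

\subsection{Pivotal structures as cups and caps}
\label{sec:Pivotal}

\begin{defn}
A \emph{pivotal structure} is a dual functor $\vee$ with a monoidal natural isomorphism
$\varphi:\id_\cC\Rightarrow\vee\circ\vee$.
Two of them, $(\vee_1,\varphi^1)$ and $(\vee_2,\varphi^2)$, are \emph{isomorphic} if
$\varphi^1=\theta\varphi^2$.
\end{defn}

By composing with $\theta$, we can represent each isomorphism class on any dual functor we
like.
Given any family of isomorphisms $\varphi_c:c\to c^{\vee\vee}$, put
\[
\varepsilon_c:=\ev_{c^\vee}(\varphi_c\otimes\id):c\otimes c^\vee\to1,
\qquad\qquad
\eta_c:=(\id\otimes\varphi_c^{-1})\coev_{c^\vee}:1\to c^\vee\otimes c.
\]
Naturality of $\varphi$ reads $\varphi_bf=f^{\vee\vee}\varphi_a$, and monoidality reads
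$\nu_{a,b}^\vee\varphi_{a\otimes b}=\nu_{b^\vee,a^\vee}(\varphi_a\otimes\varphi_b)$.
(The unit condition is then automatic, as $\varphi$ is invertible.)
Attach both sides of these equations, and of $\varphi^1_c=\theta_c\varphi^2_c$, to the left
leg of an evaluation.
By \eqref{eq:Transpose}, \eqref{eq:Comparison}, and cancellation, the three equations are
respectively equivalent to
\begin{align}
\varepsilon_b(f\otimes\id)&=\varepsilon_a(\id\otimes f^\vee),
\label{eq:Natural}\\
\varepsilon_{a\otimes b}(\id\otimes\nu_{a,b})
&=\varepsilon_a(\id\otimes\varepsilon_b\otimes\id),
\label{eq:Monoidal}\\
\varepsilon^1_c(\id\otimes\zeta_c)&=\varepsilon^2_c.
\label{eq:Isomorphic}
\end{align}
In the same way, $\varphi^1_c=\theta_c\varphi^2_c$ gives
$\eta^1_c=(\zeta_c\otimes\id)\eta^2_c$.
Hence by \eqref{eq:Comparison}, the loops $\ev_c\eta_c$ and $\varepsilon_c\coev_c$ depend
only on the isomorphism class of the pivotal structure.

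\begin{defn}
Let $\cC$ be a semisimple multitensor category, so that $\cC(1\to1)\cong\bbC^r$, and let
$\Psi:\cC(1\to1)\to\bbC$ be the sum of the coordinates.
The \emph{dimensions} of a simple object $s$ are\footnote{Each of the two loops is supported
on a single simple summand of $1$, and $\Psi$ reads off its coefficient.}
\[
\dim_L(s):=\Psi(\ev_s\eta_s),
\qquad\qquad
\dim_R(s):=\Psi(\varepsilon_s\coev_s).
\]
A pivotal structure is \emph{pseudounitary} if all of these numbers are strictly positive.
\end{defn}

\section{Unitary dual functors}

From now on, $\cC$ is a unitary multitensor category, that is, a semisimple rigid tensor
$\mathrm{C}^*$ category whose unit need not be simple.
In particular, $\cC$ has orthogonal direct sums, each object is a finite orthogonal direct
sum of simples, and $\Psi(\xi^\dag\xi)>0$ for every nonzero $\xi\in\cC(1\to c)$.

\subsection{The induced pivotal structure}

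Given any dual of $c$, define linear functionals on $\cC(c\to c)$ by
\[
L_c(x):=\Psi\big(\ev_c(\id\otimes x)\ev_c^\dag\big),
\qquad\qquad
R_c(x):=\Psi\big(\coev_c^\dag(x\otimes\id)\coev_c\big).
\]
If $f\in\cC(c\to b)$ is nonzero, then so are $(\id\otimes f)\ev_c^\dag$ and
$(f\otimes\id)\coev_c$, by cancellation. Thus
\begin{equation}
\label{eq:Positive}
L_c(f^\dag f)>0\quad\text{and}\quad R_c(f^\dag f)>0\qquad\text{whenever }f\neq0.
\end{equation}

\begin{prop}
\label{prop:Injection}
If $\vee$ is a unitary dual functor, then \eqref{eq:Phi} is a pseudounitary pivotal
structure with $\dim_L(s)=L_s(\id_s)$ and $\dim_R(s)=R_s(\id_s)$.
Two unitary dual functors induce isomorphic pivotal structures if and only if their
comparison isomorphism $\zeta$ is unitary.
\end{prop}
\begin{proof}
The adjoints of the zig-zag axioms say that $(c,\coev_c^\dag,\ev_c^\dag)$ is a dual of
$c^\vee$, and $\varphi_c$ is the comparison isomorphism from this dual to $c^{\vee\vee}$.
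By \eqref{eq:Comparison}, $\varepsilon_c=\coev_c^\dag$ and $\eta_c=\ev_c^\dag$.
Since $\vee$ is unitary, \eqref{eq:Natural} and \eqref{eq:Monoidal} are the adjoints of
\[
(f^\dag\otimes\id)\coev_b=(\id\otimes f^{\dag\vee})\coev_a,
\qquad
(\id\otimes\nu_{a,b}^{-1})\coev_{a\otimes b}=(\id\otimes\coev_b\otimes\id)\coev_a,
\]
which hold by \eqref{eq:Transpose} and \eqref{eq:Comparison}.
So $\varphi$ is pivotal with the stated dimensions, and these are positive by
\eqref{eq:Positive}.

For two unitary dual functors, the adjoint of \eqref{eq:Isomorphic} becomes
$(\id\otimes\zeta_c^\dag\zeta_c)\coev^2_c=\coev^2_c$ after substituting
\eqref{eq:Comparison}.
By cancellation, this holds exactly when the isomorphism $\zeta_c$ is unitary.
\end{proof}

\subsection{The universal grading groupoid}
\label{sec:Groupoid}

The groupoid $\cU$ has the following presentation.
Its objects are the simple summands $1_j$ of $1$.
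Each isomorphism class of simples $s\cong1_j\otimes s\otimes1_k$ gives a generator
$\gr(s):1_k\to1_j$.
The relations are $\gr(u)=\gr(s)\gr(t)$ whenever $u$ is a simple summand of
$s\otimes t$.\footnote{This is the universal faithful grading of \cite[\S3.3]{Pen20}.
Every grading factors through it by construction.
For faithfulness, note that $1_k$ is a summand of $s^\vee\otimes s$.
Hence $\gr(s)^{-1}=\gr(s^\vee)$, and $s\otimes t\neq0$ for every simple
$t\cong1_k\otimes t$.
So the generators, which include the identities $\gr(1_j)$, are closed under inverses and
composition.}

A homomorphism $\pi:\cU\to\bbR_{>0}$ is therefore a positive function
$\pi(s):=\pi(\gr(s))$ on classes of simples such that $\pi(u)=\pi(s)\pi(t)$ for all such
$s,t,u$.
By semisimplicity, functions on classes of simples correspond to natural transformations
$(\pi_c:c\to c)_{c\in\cC}$ via $\pi_s=\pi(s)\id_s$, and the relations say exactly that
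$\pi_{a\otimes b}=\pi_a\otimes\pi_b$.
We thus identify $\Hom(\cU\to\bbR_{>0})$ with the group of monoidal natural automorphisms
of $\id_\cC$ which are positive on simples.

\subsection{Balanced duals}

Fix $\pi\in\Hom(\cU\to\bbR_{>0})$.

\begin{defn}[{\cite[\S3.4]{Pen20}}]
A dual of $c$ is \emph{$\pi$-balanced} if $L_c(x)=R_c(\pi_cx)$ for all $x\in\cC(c\to c)$.
Equivalently, $L_c(x)=\pi(g)R_c(x)$ whenever $x$ is supported in a single degree $g\in\cU$.
\end{defn}

\begin{lem}
\label{lem:Key}
Give $a$ and $b$ any $\pi$-balanced duals.
Then $f^{\dag\vee}=f^{\vee\dag}$ for all $f\in\cC(a\to b)$.
In particular, the comparison isomorphism between two $\pi$-balanced duals of one object is
unitary.
\end{lem}
\begin{proof}
Put $k:=f^{\dag\vee\dag}\in\cC(b^\vee\to a^\vee)$, and let $h\in\cC(a\to b)$ be the
morphism with $h^\vee=k$. We must show that $h=f$.
Equations \eqref{eq:Transpose} for $h$, and the adjoints of \eqref{eq:Transpose} for
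$f^\dag$, are
\begin{align*}
\ev_b(\id\otimes h)&=\ev_a(k\otimes\id),
&
(h\otimes\id)\coev_a&=(\id\otimes k)\coev_b,
\\
(\id\otimes f)\ev_a^\dag&=(k\otimes\id)\ev_b^\dag,
&
\coev_b^\dag(f\otimes\id)&=\coev_a^\dag(\id\otimes k).
\end{align*}
For every $y\in\cC(b\to a)$, the left and right columns give respectively
\begin{align}
L_a(yf)&=\Psi\big(\ev_a(k\otimes y)\ev_b^\dag\big)=L_b(hy),
\label{eq:LeftLoop}\\
R_a(yh)&=\Psi\big(\coev_a^\dag(y\otimes k)\coev_b\big)=R_b(fy).
\label{eq:RightLoop}
\end{align}
Replace $y$ by $\pi_ay$ in \eqref{eq:RightLoop}.
Since $f\pi_a=\pi_bf$ and both duals are $\pi$-balanced, we get $L_a(yh)=L_b(fy)$.
Subtract this from \eqref{eq:LeftLoop}, put $\delta:=f-h$, and take $y=\delta^\dag$:
\[
L_a(\delta^\dag\delta)+L_b(\delta\delta^\dag)=0.
\]
By \eqref{eq:Positive}, $\delta=0$.
For the last claim, take $f=\id_c$, so that $f^\vee=\zeta_c$ and
$f^{\dag\vee}=\zeta_c^{-1}$.
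\end{proof}

\begin{lem}
\label{lem:Balanced}
Every object has a $\pi$-balanced dual, and the product of two $\pi$-balanced duals is
$\pi$-balanced.
\end{lem}
\begin{proof}
\mbox{}
\step{1}
For a simple $s$, the balancing condition is $L_s(\id_s)/R_s(\id_s)=\pi(s)$.
Replacing $(\ev_s,\coev_s)$ by $(\lambda\ev_s,\lambda^{-1}\coev_s)$ with $\lambda>0$
multiplies this positive ratio by $\lambda^4$, so the condition can be met.

For general $c$, choose isometries $v_j:s_j\to c$ which exhibit $c$ as an orthogonal sum of
simples, and give each $s_j$ a $\pi$-balanced dual.
Let $c^\vee$ be the orthogonal sum of the $s_j^\vee$, with isometries $w_j$, and put
\[
\ev_c:=\sum_j\ev_{s_j}(w_j^\dag\otimes v_j^\dag),
\qquad\qquad
\coev_c:=\sum_j(v_j\otimes w_j)\coev_{s_j}.
\]
Cross terms vanish by orthogonality, so the zig-zag axioms hold and
\[
L_c(x)=\sum_jL_{s_j}(v_j^\dag xv_j)=\sum_jR_{s_j}(v_j^\dag\pi_cxv_j)=R_c(\pi_cx).
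\]

\step{2}
Give $a$ and $b$ $\pi$-balanced duals, and give $a\otimes b$ the product dual.
For an endomorphism $x$ of $a\otimes b$, close off one strand at a time:
\begin{align*}
P(x)&:=(\ev_a\otimes\id_b)(\id_{a^\vee}\otimes x)(\ev_a^\dag\otimes\id_b)\in\cC(b\to b),\\
Q(x)&:=(\id_a\otimes\coev_b^\dag)(x\otimes\id_{b^\vee})(\id_a\otimes\coev_b)\in\cC(a\to a).
\end{align*}
By definition, $L_{a\otimes b}(x)=L_b(P(x))$ and $R_{a\otimes b}(x)=R_a(Q(x))$, while
\[
R_b(P(x))
=\Psi\big((\ev_a\otimes\coev_b^\dag)(\id\otimes x\otimes\id)(\ev_a^\dag\otimes\coev_b)\big)
=L_a(Q(x)).
\]
Put $x':=(\id_a\otimes\pi_b)x$.
Then $\pi_bP(x)=P(x')$ and $\pi_aQ(x')=Q(\pi_{a\otimes b}x)$, so
\[
L_{a\otimes b}(x)=L_b(P(x))=R_b(P(x'))=L_a(Q(x'))
=R_a(Q(\pi_{a\otimes b}x))=R_{a\otimes b}(\pi_{a\otimes b}x).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
\mbox{}
\step{1}
Given $\pi$, use Lemma \ref{lem:Balanced} to choose a $\pi$-balanced dual of every object,
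and call the resulting dual functor $\vee_\pi$.
By the same lemma, each $\nu_{a,b}$ compares two $\pi$-balanced duals of $a\otimes b$.
Lemma \ref{lem:Key} now shows that $\vee_\pi$ commutes with $\dag$, that $\nu$ is unitary,
and that different choices give unitarily isomorphic functors.
This defines $(3)\to(2)$.
By Proposition \ref{prop:Injection}, the induced pivotal structure satisfies
\begin{equation}
\label{eq:Ratio}
\frac{\dim_L(s)}{\dim_R(s)}=\frac{L_s(\id_s)}{R_s(\id_s)}=\pi(s).
\end{equation}

\step{2}
Let $(\vee_0,\varphi^0)$ be the pivotal structure obtained in Step 1 from the trivial
homomorphism, and let $d(s)>0$ be the common value of its two dimensions at $s$.
By \S\ref{sec:Pivotal}, every pivotal structure is isomorphic to one of the form
$(\vee_0,\varphi)$, with the same dimensions.
Then $z:=(\varphi^0)^{-1}\varphi$ is a monoidal natural automorphism of $\id_\cC$.
Writing $z_s=z(s)\id_s$, we have $\eta_s=z(s)^{-1}\eta^0_s$ and
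$\varepsilon_s=z(s)\varepsilon^0_s$, so
\[
\dim_L(s)=z(s)^{-1}d(s),
\qquad\qquad
\dim_R(s)=z(s)\,d(s).
\]
If $\varphi$ is pseudounitary, then $z(s)>0$ for all $s$, and
$z\in\Hom(\cU\to\bbR_{>0})$ by \S\ref{sec:Groupoid}.
Hence the ratio $\dim_L/\dim_R=z^{-2}$ is a homomorphism.
It determines $z$ by positivity, and so it determines $\varphi$.
Thus $(1)\to(3)$ is well defined and injective.

\step{3}
By Proposition \ref{prop:Injection}, $(2)\to(1)$ is well defined and injective.
By \eqref{eq:Ratio}, the composite $(3)\to(2)\to(1)\to(3)$ is the identity.
The two injections $(2)\to(1)\to(3)$ therefore have surjective composite.
Both are then bijections, and $(3)\to(2)$ is inverse to their composite.
\end{proof}

\begin{rem}
The trace property, on which the argument of \cite{Pen20} rests, is now a byproduct.
Once we know $h=f$, equations \eqref{eq:LeftLoop} and \eqref{eq:RightLoop} read
$L_a(yf)=L_b(fy)$ and $R_a(yf)=R_b(fy)$.
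Note also that Lemma \ref{lem:Key} uses neither semisimplicity nor finite dimensionality.
It holds in any $\bbC$-linear monoidal dagger category, for any natural endomorphism $\pi$
of the identity functor, and for any linear functional $\Psi$ such that
$\Psi(\xi^\dag\xi)>0$ for all nonzero $\xi:1\to c$.
\end{rem}

{\footnotesize
\begin{thebibliography}{GMPPS18}

\bibitem[BDH14]{BDH14}
A.~Bartels, C.~L.~Douglas, and A.~Henriques,
\emph{Dualizability and index of subfactors},
Quantum Topol. \textbf{5} (2014), 289--345. arXiv:1110.5671.

\bibitem[EGNO15]{EGNO15}
P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik,
\emph{Tensor categories},
Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[GMPPS18]{GMPPS18}
P.~Grossman, S.~Morrison, D.~Penneys, E.~Peters, and N.~Snyder,
\emph{The Extended Haagerup fusion categories}, arXiv:1810.06076.

\bibitem[GYZ23]{GYZ23}
L.~Giorgetti, W.~Yuan, and X.~Zhao,
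\emph{Separable algebras in multitensor $\mathrm{C}^*$-categories are unitarizable},
arXiv:2312.12019.

\bibitem[LR97]{LR97}
R.~Longo and J.~E.~Roberts,
\emph{A theory of dimension},
$K$-Theory \textbf{11} (1997), 103--159. arXiv:funct-an/9604008.

\bibitem[Pen20]{Pen20}
D.~Penneys,
\emph{Unitary dual functors for unitary multitensor categories},
Higher Structures \textbf{4} (2020), no.~2, 22--56.
Section numbers refer to arXiv:1808.00323.

\bibitem[Sel11]{Sel11}
P.~Selinger,
\emph{A survey of graphical languages for monoidal categories},
New structures for physics, Lecture Notes in Phys. 813, Springer, 2011, 289--355.

\bibitem[TV17]{TV17}
V.~Turaev and A.~Virelizier,
\emph{Monoidal categories and topological field theory},
Progr. Math. 322, Birkh\"auser, 2017.

\bibitem[Yam04]{Yam04}
S.~Yamagami,
\emph{Frobenius duality in $\mathrm{C}^*$-tensor categories},
J. Operator Theory \textbf{52} (2004), 3--20.

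\bibitem[Zit07]{Zit07}
P.~A.~Zito,
\emph{2-$\mathrm{C}^*$-categories with non-simple units},
Adv. Math. \textbf{210} (2007), 122--164. arXiv:math/0509266.

\end{thebibliography}
}
\end{document}
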